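\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\lip}{\operatorname{lip}_a}
\newcommand{\GmGH}{\stackrel{G\text{-mGH}}{\longrightarrow}}
\newcommand{\PP}{\mathcal{P}(n,\kappa,D,N)}

\begin{document}
\title[Spectral convergence of principal bundles]{Spectral convergence of principal bundles with $L^n$-bounded curvature}
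\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study connection Laplacians over closed $n$-manifolds with a lower bound on the Ricci curvature and an upper bound on the diameter, allowing collapse. If the curvatures of the connections are bounded in $L^n$, we show that the eigenvalues are continuous under equivariant measured Gromov-Hausdorff convergence of the principal bundles. We also estimate all eigenvalues from both sides by the distance function of the principal bundle. Both results fail if $L^n$ is replaced by $L^p$ with $p<n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $(X,g)$ be a closed connected Riemannian manifold and $E\to X$ a vector bundle with a metric connection $\nabla$. The connection Laplacian
\begin{align*}
\Delta^E:=\nabla^*\nabla
\end{align*}
has eigenvalues $0\le\lambda_1\le\lambda_2\le\cdots$, and we ask how far they are determined by distances and volumes.

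For the Laplacian on functions, Fukaya \cite{Fukaya} proved that $\lambda_j$ is continuous in the measured Gromov-Hausdorff topology when the sectional curvature and the diameter are bounded. Cheeger and Colding \cite{CC} weakened the curvature assumption to a lower Ricci bound, and Carron, Mondello and Tewodrose \cite{CMT} weakened it to a Kato bound. Operators on vector bundles were treated by Lott \cite{Lott} under bounded sectional curvature, by Honda \cite{Honda} for tensor bundles over noncollapsed manifolds with bounded Ricci curvature, and by Kasue \cite{Kasue} in the spectral topology, which is itself defined by heat kernels.

Our starting point is the work of Hattori \cite{Hattori}. Let $G$ be a compact Lie group with an ${\rm Ad}$-invariant inner product $\sigma$ on its Lie algebra. A connection $A$ on a principal $G$-bundle $\pi\colon P\to X$ defines the Riemannian metric $h=\pi^*g+\sigma(A,A)$ on $P$. For an orthogonal representation $(\rho,V)$ with $0<\dim V<\infty$, write $\lambda_j^\rho(P)$ for the $j$-th eigenvalue of $\Delta^E$ on $E=P\times_\rho V$. Hattori assumed
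\begin{align}
\dim X=n,\quad \Ric_g\ge\kappa g,\quad \diam X\le D,\label{base}\\
\|F^A\|_{L^\infty}\le N,\quad \|(d^{\nabla^A})^*F^A\|_{L^\infty}\le N,\label{old}
\end{align}
where $F^A$ is the curvature. He proved that $\lambda_j^\rho$ is then continuous in the asymptotically $G$-equivariant measured Gromov-Hausdorff topology, and deduced uniform bounds $\lambda^\rho_j\ge C_j$ with $C_j\to\infty$ \cite[Theorems 9.2 and 1.1]{Hattori}. The role of \eqref{old} is to bound the Ricci curvature of $h$ from below, so that \cite{CC} applies to $P$.

In this article we remove the second condition in \eqref{old} and replace the first by the optimal Lebesgue norm. Let $n\ge2$, and let $\PP$ be the class of connected principal $G$-bundles with connection such that \eqref{base} holds and
\begin{align}
\|F^A\|_{n}:=\Big(\frac{1}{{\rm vol}(X)}\int_X|F^A|^n\,d{\rm vol}_g\Big)^{1/n}\le N.\label{new}
\end{align}
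The Ricci tensor of $h$ has the component $\frac12(d^{\nabla^A})^*F^A$ \cite[Section 5]{Hattori}, which \eqref{new} does not control.

\begin{thm}\label{main1}
Let $P_i\in\PP$ and $P_i\GmGH(P_\infty,d_\infty,\nu_\infty)$. Then the Cheeger energy of $P_\infty$ is a densely defined closed quadratic form, and its generator $\Delta_\infty$ has discrete spectrum. For every $(\rho,V)$ and every $j\ge1$,
\begin{align*}
\lim_{i\to\infty}\lambda_j^\rho(P_i)=\lambda_j^\rho(P_\infty)\in[0,\infty].
\end{align*}
If this limit is finite, any corresponding normalized eigensections, viewed as maps $P_i\to V$, have a subsequence converging uniformly to an eigenfunction on $P_\infty$.
\end{thm}

Here $\lambda_j^\rho(P_\infty)$ is the $j$-th eigenvalue of $\Delta_\infty-\chi$ on $(L^2(P_\infty)\otimes V)^G$, where $\chi$ is the Casimir operator of $\rho$. It is $\infty$ if $j$ exceeds the dimension of this space. The other terms are defined in Section \ref{sec main}.

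Next we turn to the bounds $\lambda_j^\rho\ge C_j$. Bounds of this form hold for every connection, by the domination theorem of \cite{HSU} and the heat kernel estimate of \cite{LY}, but they do not detect the connection. Under \eqref{new} we obtain bounds that do, together with matching upper bounds. For $x\in X$ and any $u\in\pi^{-1}(x)$ put
\begin{align*}
\beta(x):=\inf_{v\in V,\,|v|=1}\ \sup_{\gamma\in G}\frac{|\rho(\gamma)v-v|}{d_h(u,u\gamma)},
\end{align*}
with $0/0:=0$. Let $b_j^\rho(P)$ be the infimum of those $b>0$ for which the set $\{\beta\le b\}$ contains $j$ points at mutual distances at least $1/b$.

\begin{thm}\label{main2}
There are $C>0$ and $m\in\Z_{>0}$, depending only on $n,\kappa,D,N,G,\sigma,\rho$, such that for all $P\in\PP$ and $j\ge1$,
\begin{align*}
C^{-1}\,b^\rho_{\lceil j/m\rceil}(P)^2-1\ \le\ \lambda_j^\rho(P)\ \le\ C\,b_j^\rho(P)^2.
\end{align*}
\end{thm}

Volume comparison gives $b_j^\rho\ge C^{-1}j^{1/n}-1$, so the lower bound contains the bounds $\lambda^\rho_j\ge C_j$. The exponent in \eqref{new} cannot be lowered in either theorem.

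\begin{thm}\label{main3}
Let $n\ge2$, $G=U(1)$, and let $\rho$ be the standard representation. There are bundles with connection $P_i$ over the flat torus $X=\R^n/\Z^n$ such that $\|F^{A_i}\|_p\to0$ for every $p<n$, $P_i\GmGH X$ with the trivial action, and $b_1^\rho(P_i)\to\infty$, while
\begin{align*}
\lambda_1^\rho(P_{2i})\to0,\qquad \lambda_1^\rho(P_{2i+1})\to1.
\end{align*}
\end{thm}

Two earlier results are close to Theorem \ref{main2}. Ballmann, Br\"uning and Carron \cite{BBC} bounded $\lambda_1$ from below by a ratio of holonomy to length, of which $\beta$ is a variant. They assumed \eqref{base} and an $L^\infty$-bound on the curvature, and avoided its divergence by an integration by parts, as we also do. Mantuano \cite{Mantuano} compared the spectra of certain bundles with those of discrete operators, assuming \eqref{old} and a lower bound on the injectivity radius. Counting eigenvalues by counting balls goes back to Fefferman and Phong \cite{Fefferman}; see Shen \cite{Shen} for magnetic fields.

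The argument of \cite{BBC} rests on a pointwise bound for the gradient of an eigensection. The exponent $n$ is critical for such a bound, so we estimate the integral of the gradient along curves instead. The model is the inequality $|\int_c\alpha|\le CL(c)\|\nabla\alpha\|_{L^n}$ of Bourgain, Brezis and Mironescu \cite{BBM} for closed curves in $\R^n$; see also \cite{BB}. Related estimates are known on symmetric spaces \cite{CVY} and on compact manifolds \cite{GHS}. We need a version with values in a bundle and with constants that are uniform under \eqref{base} and \eqref{new}, which to our knowledge is new. Its overall scheme comes from Stolyarov's work \cite{Stolyarov} on $\R^n$: one improves a monotonicity formula for the heat flow at those scales where little $L^1$-norm is lost, and sums the losses. We obtain the improvement from the remainder in the Li-Yau inequality.

The proofs are arranged as follows. Sections \ref{sec bundle} and \ref{sec heat} collect facts on principal bundles and heat kernels. In Section \ref{sec flow} we estimate the heat flow of bundle-valued $1$-forms for an arbitrary connection. The curvature enters in Section \ref{sec curv}, and in Section \ref{sec curve} we derive the estimate along curves in $P$. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec main}, \ref{sec bounds} and \ref{sec example}, respectively.

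\section{Connections on principal bundles}\label{sec bundle}
Throughout, $X$ satisfies \eqref{base}, and
\begin{align*}
K:=|\kappa|+1,\qquad q:=\frac{n}{n-1}\in(1,2].
\end{align*}
Let $\mu$ and $\nu$ be the Riemannian measures of $X$ and $P$, normalized to have total mass $1$. Then $\pi_*\nu=\mu$. Integrals, the norms $\|\cdot\|_p$ and the $L^2$-product $(\cdot,\cdot)$ refer to these measures. The heat semigroups on functions are $H_t=e^{-t\Delta}$ on $X$ and $\tilde H_t=e^{-t\Delta^h}$ on $P$, where the Laplacians are $d^*d$.

For a vector bundle $E\to X$ with a metric connection, define operators on $\Omega^1(X,E)$ by
\begin{align*}
\mathcal L:=\nabla^*\nabla+\Ric+K,\qquad Q_t:=e^{-t\mathcal L}.
\end{align*}

Let $\{\xi_a\}$ be an orthonormal basis of the Lie algebra $\geh$, and let $\xi_a^\sharp$ be the corresponding vector fields on $P$. The differential of a function $f$ on $P$ splits orthogonally into its horizontal part $d'f\in\Gamma(\pi^*T^*X)$ and its vertical part $d''f=(\xi_a^\sharp f)_a$. Put
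\begin{align*}
\chi:=-\sum_a\rho_*(\xi_a)^2,\qquad \|\rho_*\|:=\sup_{|\xi|\le1}\|\rho_*(\xi)\|.
\end{align*}

If $E=P\times_\rho V$, a section $s$ of $E$ corresponds to a map $\hat s\colon P\to V$ that is equivariant, that is, $\hat s(u\gamma)=\rho(\gamma)^{-1}\hat s(u)$. Likewise $\alpha\in\Omega^1(X,E)$ corresponds to an equivariant horizontal form $\hat\alpha\in\Gamma(\pi^*T^*X)\otimes V$. Let $\tilde{\mathcal L}$ be the operator $\nabla^*\nabla+\pi^*\Ric+K$ on the bundle $\pi^*T^*X\to P$ with the pulled back connection. Then
\begin{gather}
d\hat s=\widehat{\nabla s}-\rho_*(A)\hat s,\label{split}\\
\Delta^h\hat s=\widehat{\Delta^Es}+\chi\hat s,\qquad
\tilde{\mathcal L}\hat\alpha=\widehat{\mathcal L\alpha}+\chi\hat\alpha.\label{casimir}
\end{gather}
For sections see \cite[Sections 2 and 3]{Hattori}. Both identities in \eqref{casimir} follow by taking second covariant derivatives along horizontal lifts of geodesics and along the curves $u\exp(t\xi_a)$, all of which are geodesics of $h$. For the trivial representation we get $\tilde H_t(\psi\circ\pi)=(H_t\psi)\circ\pi$.

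\section{Heat kernels}\label{sec heat}
In this section and the next, constants depend only on $n,\kappa,D$ unless stated otherwise. We use the following four known results.

The Bishop-Gromov theorem gives
\begin{align}
\mu(B(x,R))\le C(R/r)^n\mu(B(x,r))\qquad(0<r\le R).\label{BG}
\end{align}
For $0<t\le3$, the kernel $p_t$ of $H_t$ satisfies
\begin{align}
p_t(x,y)\ge\frac{e^{-2d(x,y)^2/(7t)}}{C\mu(B(x,\sqrt t))},\qquad
(p_t+\sqrt t\,|d_xp_t|)(x,y)\le\frac{Ce^{-2d(x,y)^2/(9t)}}{\mu(B(x,\sqrt t))}.\label{gauss}
\end{align}
These are the Li-Yau estimates \cite{LY}, in the form of \cite[Theorem 1.2 and Corollary 1.2]{JLZ} with $\epsilon=1/2$. For Lipschitz functions we have Gallot's Sobolev inequality \cite{Gallot}
\begin{align}
\|\psi\|_q\le C(\|d\psi\|_1+\|\psi\|_1).\label{sob}
\end{align}
Finally, for any metric connection over a closed manifold and any symmetric endomorphism $\mathcal R\ge0$, we have the pointwise domination \cite{HSU}
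\begin{align}
|e^{-t(\nabla^*\nabla+\mathcal R)}s|\le e^{-t\Delta}|s|.\label{dom}
\end{align}
This applies to $\Delta^E$ and $\mathcal L$ on $X$, and to $\tilde{\mathcal L}$ on $P$. In particular their semigroups are contractions on every $L^p$.

Given $T\in(0,1]$, we write
\begin{align*}
\delta:=\diam X+\sqrt T\le D+1.
\end{align*}
We keep track of this factor in order to include bases that collapse to a point.

\begin{lem}\label{heat}
Let $0<t\le T$. Then
\begin{align}
\|H_t\|_{L^1\to L^q}=\|H_t\|_{L^n\to L^\infty}\le C\delta t^{-1/2},\label{ultra}
\end{align}
and for every smooth $\psi>0$ and $k=1,2,3$,
\begin{align}
\frac{|dH_t\psi|^k}{(H_t\psi)^{k-1}}\le Ct^{-k/2}H_{3t}\psi.\label{moment}
\end{align}
\end{lem}
\begin{proof}
By \eqref{BG} and \eqref{gauss}, $p_t\le C(\delta/\sqrt t)^n$. Since $\|p_t(x,\cdot)\|_q\le\|p_t\|_\infty^{1/n}$, we obtain \eqref{ultra}. For $k\le3$ we have $\frac{2k}9-\frac{2(k-1)}7\ge\frac2{21}$, so \eqref{BG} and \eqref{gauss} give $|d_xp_t|^kp_t^{1-k}\le Ct^{-k/2}p_{3t}$. H\"older's inequality now yields \eqref{moment}.
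\end{proof}

\begin{lem}\label{cacc}
Let $\Lambda\ge1$, and let $s\in\Gamma(E)$ satisfy
\begin{align}
\|s\|_\infty\le1,\qquad\|\Delta^Es\|_\infty\le\Lambda.\label{adm}
\end{align}
Then $|Q_t\nabla s|\le H_t|\nabla s|\le Ct^{-1/2}$ for $0<t\le1/\Lambda$.
\end{lem}
\begin{proof}
From $2|\nabla s|^2=2\langle\Delta^Es,s\rangle-\Delta|s|^2$ we get
\begin{align*}
2\int_{2t}^{3t}H_\tau|\nabla s|^2d\tau\le2\Lambda t+H_{3t}|s|^2-H_{2t}|s|^2\le3.
\end{align*}
By \eqref{BG} and \eqref{gauss}, $p_t\le Cp_\tau$ for $\tau\in[2t,3t]$. Hence $(H_t|\nabla s|)^2\le H_t|\nabla s|^2\le C/t$.
\end{proof}

The next lemma is a standard consequence of \eqref{dom}.

\begin{lem}\label{trace}
Let $\{f_j\}$ be an orthonormal basis of $L^2(P)$ with $\Delta^hf_j=\lambda_jf_j$. For $0<t\le1$ there is $\Theta(t)<\infty$, depending only on $t,n,\kappa,D,G,\sigma$, such that $\sum_je^{-t\lambda_j}f_j^2\le\Theta(t)$ on $P$.
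\end{lem}
\begin{proof}
The sum is the heat kernel of $P$ on the diagonal, so we may compute it in any complex orthonormal eigenbasis. Let $\varrho$ run over the irreducible complex representations of $G$, with dimensions $d_\varrho$ and Casimir constants $\chi_\varrho$. By the Peter-Weyl theorem and \eqref{casimir}, such a basis is given by the functions $\sqrt{d_\varrho}\langle\hat s,v\rangle$. Here $s$ runs over an orthonormal basis of eigensections of $P\times_\varrho V_\varrho$, and $v$ over an orthonormal basis of $V_\varrho$. By \eqref{dom}, the sum at a point over $x$ is at most $p_t(x,x)\sum_\varrho d_\varrho^2e^{-t\chi_\varrho}$. The first factor is at most $Ct^{-n/2}$, and the second is the heat trace of $G$.
\end{proof}

\section{Heat flow of $1$-forms}\label{sec flow}
In this section $E$ is any vector bundle with a metric connection. Let $J\in\Omega^1(X,E)$ be smooth and put $J_t:=Q_tJ$. By \eqref{dom} and \eqref{ultra},
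\begin{align}
\sqrt t\,\|J_t\|_q\le C\delta\|J\|_1\qquad(0<t\le T).\label{trivial}
\end{align}
Our goal is to bound the integral of the left side against $dt/t$, using the divergence of $J_t$.

Choose a smooth positive function $w_0\ge|J|$ and put
\begin{align*}
w_t:=H_tw_0,\qquad Y_t:=J_t/w_t,\qquad \ell(t):=\|w_0\|_1-\|J_t\|_1.
\end{align*}
By \eqref{dom}, $|Y_t|\le1$, and $\ell(t)=\|w_t-|J_t|\|_1$ is nondecreasing.

\begin{lem}\label{dissipation}
For $0<t\le1$,
\begin{align}
\int_0^t\!\int_X w_\tau|\nabla Y_\tau|^2\,d\mu\,d\tau&\le\ell(t),\label{diss}\\
\int_0^t\|\nabla J_\tau\|_1d\tau&\le C\sqrt t\,\|J\|_1.\label{L1grad}
\end{align}
\end{lem}
\begin{proof}
Since $\Ric+K\ge0$,
\begin{align*}
\frac d{d\tau}\int w|Y|^2&=\int\big(2\langle Y,\partial_\tau J\rangle-|Y|^2\partial_\tau w\big)\\
&\le\int\big(-2\langle\nabla Y,\nabla(wY)\rangle+\langle d|Y|^2,dw\rangle\big)=-2\int w|\nabla Y|^2.
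\end{align*}
We also have
\begin{align}
w-2(w-|J|)\le w|Y|^2\le w,\label{traceS}
\end{align}
so $\int w|Y|^2$ decreases by at most $2\ell(t)$ on $[0,t]$. This proves \eqref{diss}.

Next, $|\nabla J|\le|dw|+w|\nabla Y|$. By \eqref{moment} with $k=1$, \eqref{diss} and the Cauchy-Schwarz inequality, the left side of \eqref{L1grad} is at most $C\sqrt t\|w_0\|_1$. Take $w_0=(|J|^2+\varepsilon)^{1/2}$ and let $\varepsilon\to0$.
\end{proof}

When $\Ric\ge0$, the Li-Yau inequality implies that $\sqrt t\|w_t\|_q$ is nondecreasing. The following lemma improves the exponent $1/2$, up to an error.

\begin{lem}\label{improved}
There are $\vartheta>0$ and $T_1\in(0,1]$ such that for $0<t\le T\le T_1$ the function $U(t):=\|w_t\|_q$ satisfies
\begin{align*}
tU'(t)+\tfrac12U(t)\ge\vartheta U(t)-C\delta t^{-1/2}\Big(\ell(t)+t^{-1/2}\int_0^t\|\nabla^*J_\tau\|_1d\tau\Big).
\end{align*}
\end{lem}
\begin{proof}
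Fix $t$ and write $U=U(t)$. For $0<\tau\le t$ put
\begin{gather*}
\psi:=(w_t/U)^{q-1},\qquad\psi_\tau:=H_{t-\tau}\psi,\\
\varphi_\tau:=\log w_\tau,\qquad B_\tau:=\Hess\varphi_\tau+\frac g{2\tau}.
\end{gather*}
Then $\|\psi\|_n=1$ and $\int\psi_\tau w_\tau=U$. Moreover $\int\psi H_{t'}w_0\le\|w_{t'}\|_q\le U$ for all $t'\ge t$. Hence \eqref{moment} gives
\begin{align}
\int\psi_\tau w_\tau|d\varphi_\tau|^k\le C\tau^{-k/2}\int\psi H_{t+2\tau}w_0\le C\tau^{-k/2}U\qquad(k=2,3).\label{m1}
\end{align}
For $\tau\le t/2$, Lemma \ref{heat} also gives
\begin{align}
\int|d\psi_\tau||dw_\tau|\le\frac C{\sqrt{t\tau}}\int\psi H_{3t}w_0\le\frac{CU}{\sqrt{t\tau}},\qquad\|\psi_\tau\|_\infty\le\frac{C\delta}{\sqrt t}.\label{m2}
\end{align}

\emph{Step 1: the remainder in the Li-Yau inequality.} We have $w\Delta\varphi=\Delta w+|dw|^2/w$, and Bochner's formula gives the familiar identity
\begin{align*}
(\partial_\tau+\Delta)(w\Delta\varphi)=-2w\big(|\Hess\varphi|^2+\Ric(d\varphi,d\varphi)\big).
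\end{align*}
Since $|B|^2=|\Hess\varphi|^2-\Delta\varphi/\tau+n/(4\tau^2)$, the function $Z_\tau:=w_\tau(\frac n2\tau-\tau^2\Delta\varphi_\tau)$ satisfies $Z_0=0$ and
\begin{align*}
(\partial_\tau+\Delta)Z=2\tau^2w\big(|B|^2+\Ric(d\varphi,d\varphi)\big).
\end{align*}
At time $t$ we have $U'=-(q-1)U^{1-q}\int w^q|d\varphi|^2$. As $q/(q-1)=n$,
\begin{align*}
\int\psi Z_t=\frac{nt}2U-qt^2U^{1-q}\int w^q|d\varphi|^2=nt\big(tU'+\tfrac12U\big).
\end{align*}
Integrating $\frac d{d\tau}\int\psi_\tau Z_\tau=\int\psi_\tau(\partial_\tau+\Delta)Z_\tau$ and using \eqref{m1} for the Ricci term, we obtain
\begin{align}
2\int_0^t\tau^2\int\psi_\tau w_\tau|B_\tau|^2\,d\mu\,d\tau\le nt\big(tU'+\tfrac12U\big)+Ct^2U.\label{remainder}
\end{align}

\emph{Step 2: a lower bound for the remainder.} Fix $\tau\le t/2$ and omit it from $w,J,Y,\varphi,B$. Consider the nonnegative symmetric tensor
\begin{align*}
S_{ab}:=\langle J_a,Y_b\rangle=w\langle Y_a,Y_b\rangle,
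\end{align*}
where the indices refer to an orthonormal frame of $TX$. Then $|S|\le\tr S=w|Y|^2\le w$ and
\begin{align*}
(\Div S)_b=-\langle\nabla^*J,Y_b\rangle+\sum_a\langle J_a,\nabla_aY_b\rangle,
\end{align*}
so $|\Div S|\le|\nabla^*J|+w|\nabla Y|$. Integration by parts gives
\begin{align*}
\frac1{2\tau}\int\psi_\tau\tr S=\int\psi_\tau\langle S,B\rangle+\int\psi_\tau\langle\Div S,d\varphi\rangle+\int S(d\psi_\tau,d\varphi).
\end{align*}
Multiply by $2\tau$, and use \eqref{traceS}, \eqref{m2} and $2\tau|B|\le\frac18+8\tau^2|B|^2$. The result is
\begin{align}
\begin{split}
U\le{}&2\|\psi_\tau\|_\infty\ell(t)+\frac U8+8\tau^2\int\psi_\tau w|B|^2\\
&+2\tau\int\psi_\tau|\Div S||d\varphi|+C\sqrt{\tau/t}\;U.
\end{split}\label{test}
\end{align}

Let $M\ge1$. On the set where $|d\varphi|>M/\sqrt\tau$ we use the bound $|\nabla^*J|\le w|d\varphi|+\sqrt n\,w|\nabla Y|$. This shows that everywhere on $X$
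\begin{align*}
|\Div S||d\varphi|\le\frac M{\sqrt\tau}|\nabla^*J|+\frac{\sqrt\tau}Mw|d\varphi|^3+(1+\sqrt n)\,w|\nabla Y||d\varphi|.
\end{align*}
Since $|\nabla Y||d\varphi|\le M|\nabla Y|^2+M^{-1}|d\varphi|^2$, it follows from \eqref{m1} that
\begin{align*}
2\tau\int\psi_\tau|\Div S||d\varphi|\le\frac{CU}M+CM\|\psi_\tau\|_\infty\Big(\sqrt\tau\|\nabla^*J\|_1+\tau\int w|\nabla Y|^2\Big).
\end{align*}
Fix $M$ so that the first term on the right is at most $U/8$. Fix $\theta\in(0,1/2]$ so that the last term of \eqref{test} is at most $U/8$ for $\tau\le\theta t$. For such $\tau$ we get
\begin{align*}
\frac U2\le8\tau^2\int\psi_\tau w|B|^2+\frac{C\delta}{\sqrt t}\Big(\ell(t)+\sqrt t\|\nabla^*J\|_1+t\int w|\nabla Y|^2\Big).
\end{align*}
Integrate over $0<\tau\le\theta t$ and apply \eqref{diss} and \eqref{remainder}:
\begin{align*}
\frac{\theta t}2U\le4nt\big(tU'+\tfrac12U\big)+Ct^2U+C\delta\sqrt t\Big(\ell(t)+\frac1{\sqrt t}\int_0^t\|\nabla^*J_\tau\|_1d\tau\Big).
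\end{align*}
For $T_1$ small, this is the assertion with $\vartheta=\theta/(16n)$.
\end{proof}

\begin{prop}\label{dini}
For $0<T\le T_1$,
\begin{align*}
\int_0^T\|J_t\|_q\frac{dt}{\sqrt t}\le C\delta\Big(\|J\|_1+\int_0^T\|\nabla^*J_t\|_1\frac{dt}{\sqrt t}\Big).
\end{align*}
\end{prop}
\begin{proof}
Fix $M\ge2$ with $2(2M)^{-\vartheta}\le1/2$. For $0<\tau\le T':=T/(3M)$ put
\begin{align*}
\epsilon(\tau):=\|J_\tau\|_1-\|J_{3M\tau}\|_1+\tau^{-1/2}\int_\tau^{3M\tau}\|\nabla^*J_t\|_1dt.
\end{align*}
Apply Lemma \ref{improved} with initial form $J_\tau$ and $w_0=(|J_\tau|^2+\varepsilon^2)^{1/2}$. For $\tau\le t\le2M\tau$ it gives
\begin{align*}
\frac d{dt}\big(t^{1/2-\vartheta}U(t)\big)\ge-C\delta t^{-1-\vartheta}(\epsilon(\tau)+\varepsilon).
\end{align*}
Integrating and letting $\varepsilon\to0$, we find
\begin{align*}
\sqrt\tau\,\big\|H_\tau|J_\tau|\big\|_q\le(2M)^{-\vartheta}\sqrt{2M\tau}\,\big\|H_{2M\tau}|J_\tau|\big\|_q+C\delta\epsilon(\tau).
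\end{align*}
On the left, $H_\tau|J_\tau|\ge|J_{2\tau}|$. For the right side, note that $H_{(M-1)\tau}|J_\tau|-|J_{M\tau}|$ is nonnegative and has integral at most $\epsilon(\tau)$. Applying $H_{(M+1)\tau}$ to it and using \eqref{ultra}, we get
\begin{align*}
\big\|H_{2M\tau}|J_\tau|\big\|_q\le\|J_{M\tau}\|_q+C\delta\tau^{-1/2}\epsilon(\tau).
\end{align*}
Thus $a(t):=\sqrt t\|J_t\|_q$ satisfies $a(2\tau)\le\frac12a(M\tau)+C\delta\epsilon(\tau)$. Integrate this against $d\tau/\tau$ over $(0,T']$, and use \eqref{trivial} on $[2T',T]$:
\begin{align*}
\int_0^Ta(t)\frac{dt}t\le\frac12\int_0^Ta(t)\frac{dt}t+C\delta\|J\|_1+C\delta\int_0^{T'}\epsilon(\tau)\frac{d\tau}\tau.
\end{align*}
The left side is finite because $J$ is smooth, so the first term on the right can be absorbed. The integral of $\|J_\tau\|_1-\|J_{3M\tau}\|_1$ against $d\tau/\tau$ telescopes and is at most $\log(3M)\|J\|_1$. By Fubini's theorem, the rest of $\epsilon$ contributes at most $2\sqrt{3M}\int_0^T\|\nabla^*J_t\|_1t^{-1/2}dt$.
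\end{proof}

\section{Curvature}\label{sec curv}
Let $F^E$ be the curvature of $E$, and let $|F^E|$ be the largest operator norm of $F^E(e,e')$ over unit tangent vectors $e,e'$. In this section we put
\begin{align*}
W:=K+n|F^E|\quad\text{and assume}\quad\|W\|_n\le N_0.
\end{align*}
Constants may now depend on $N_0$ as well. They do not depend on the rank of $E$. We take $T\le T_0$, where the constant $T_0\le T_1$ is chosen small in the course of the proofs.

By the Weitzenb\"ock formula, the Hodge Laplacian on $\Omega^1(X,E)$ is
\begin{align*}
\Box:=\nabla\nabla^*+(d^\nabla)^*d^\nabla=\mathcal L-R,\qquad(R\alpha)_b=K\alpha_b-\sum_aF^E_{ab}\alpha_a.
\end{align*}
We have $|R\alpha|\le W|\alpha|$. The operator $d^\nabla\nabla\colon s\mapsto F^Es$ has order zero and pointwise norm at most $W$, and so does its adjoint $\nabla^*(d^\nabla)^*$. Put $I_t:=e^{-t\Box}J$. Duhamel's formula reads
\begin{align}
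I_t-J_t=\int_0^tQ_{t-\tau}(RI_\tau)\,d\tau,\qquad\text{where }\|RI_\tau\|_1\le N_0\|I_\tau\|_q.\label{duhamel}
\end{align}

\begin{lem}\label{compare}
For $0<t\le T$,
\begin{gather}
\|I_t\|_q\le C\delta t^{-1/2}\|J\|_1,\qquad\|I_t-J_t\|_q\le C\delta\|J\|_1,\label{IJ}\\
\int_0^T\|\nabla(I_t-J_t)\|_1\frac{dt}{\sqrt t}\le C\|J\|_1.\label{IJgrad}
\end{gather}
\end{lem}
\begin{proof}
Let $M:=\sup_{t\le T}\sqrt t\|I_t\|_q<\infty$. By \eqref{duhamel}, \eqref{dom} and \eqref{ultra},
\begin{align*}
\|I_t-J_t\|_q\le CM\int_0^t\frac{d\tau}{\sqrt{(t-\tau)\tau}}\le CM.
\end{align*}
With \eqref{trivial} this gives $M\le C\delta\|J\|_1+C\sqrt TM$, and \eqref{IJ} follows for small $T_0$. Applying \eqref{L1grad} to the forms $RI_\tau$, we get
\begin{align*}
\int_0^t\|\nabla(I_\tau-J_\tau)\|_1d\tau\le C\sqrt t\int_0^t\|RI_\tau\|_1d\tau\le Ct\|J\|_1.
\end{align*}
Splitting $(0,T]$ into dyadic intervals yields \eqref{IJgrad}.
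\end{proof}

\begin{lem}\label{energy}
Let $\Omega\subset X$ be closed, let $0<r\le1$, and put $\Omega_r:=\{d(\cdot,\Omega)<r\}$. For $0<t\le T/2$,
\begin{align*}
\int_t^{2t}\|\nabla I_\tau\|_{L^q(\Omega)}d\tau\le\frac{C\sqrt t}r\sup_{t\le\tau\le2t}\|I_\tau\|_{L^q(\Omega_r)}.
\end{align*}
\end{lem}
\begin{proof}
Put $\eta:=(1-d(\cdot,\Omega)/r)_+$, $z:=(|I_\tau|^2+\varepsilon)^{1/2}$ and
\begin{align*}
y(\tau):=\int\eta^2z^{q-2}|\nabla I_\tau|^2,\qquad M:=\sup_{t\le\tau\le2t}\|z\|_{L^q(\Omega_r)}.
\end{align*}
Since $q\le2$ and $|dz|\le|\nabla I|$,
\begin{align*}
\langle\nabla(z^{q-2}I),\nabla I\rangle=z^{q-2}\big(|\nabla I|^2+(q-2)|dz|^2\big)\ge(q-1)z^{q-2}|\nabla I|^2.
\end{align*}
Pairing $\partial_\tau I=-\mathcal LI+RI$ with $\eta^2z^{q-2}I$ therefore gives
\begin{align*}
\frac1q\frac d{d\tau}\int\eta^2z^q\le-(q-1)y+\frac2ry^{1/2}M^{q/2}+\int W\eta^2z^q.
\end{align*}
By \eqref{sob}, the last term is at most $N_0\|\eta^2z^q\|_q\le C(y^{1/2}M^{q/2}+r^{-1}M^q)$. So the right side is at most $-\frac{q-1}2y+Cr^{-2}M^q$, and $\int_t^{2t}y\,d\tau\le Cr^{-2}M^q$. H\"older's inequality gives $\|\nabla I_\tau\|_{L^q(\Omega)}\le y^{1/2}M^{1-q/2}$. Integrate this in $\tau$, apply the Cauchy-Schwarz inequality and let $\varepsilon\to0$.
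\end{proof}

\begin{prop}\label{key}
For $0<T\le T_0$,
\begin{align*}
\int_0^T\|\nabla I_t\|_qdt&\le C\delta\big(\|J\|_1+\sqrt T\|\nabla^*J\|_1\big),\\
\sup_{t\le T}\|\nabla^*I_t\|_1&\le C\big(\|J\|_1+\|\nabla^*J\|_1\big).
\end{align*}
\end{prop}
\begin{proof}
Let $\Gamma:=\int_0^T\|\nabla I_t\|_qdt<\infty$. We have $(\partial_t+\Delta^E)\nabla^*I=-\nabla^*(d^\nabla)^*d^\nabla I$, and the right side is bounded pointwise by $CW|\nabla I|$. As $e^{-t\Delta^E}$ is a contraction on $L^1$,
\begin{align}
\|\nabla^*I_t\|_1\le\|\nabla^*J\|_1+C\Gamma\qquad(t\le T).\label{divI}
\end{align}
Apply Lemma \ref{energy} with $\Omega=X$, $r=1$ and $t=2^{-k}T$, and sum over $k\ge1$. By \eqref{IJ} and the monotonicity of $\|J_t\|_q$,
\begin{align*}
\Gamma\le C\int_0^T\|J_t\|_q\frac{dt}{\sqrt t}+C\delta\|J\|_1.
\end{align*}
Proposition \ref{dini}, \eqref{IJgrad} and \eqref{divI} now give
\begin{align*}
\Gamma\le C\delta\big(\|J\|_1+\sqrt T\|\nabla^*J\|_1+\sqrt T\,\Gamma\big).
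\end{align*}
For small $T_0$ the last term is absorbed. The second assertion then follows from \eqref{divI}.
\end{proof}

The simplest case is a Bourgain-Brezis inequality with a uniform constant.

\begin{cor}
If $J,\alpha$ are smooth real $1$-forms on $X$ and $d^*J=0$, then
\begin{align*}
|(J,\alpha)|\le C(n,\kappa,D)\|J\|_1\big(\|d\alpha\|_n+\|\alpha\|_1\big).
\end{align*}
\end{cor}
\begin{proof}
Take the trivial line bundle and $T=T_0$. Then $d^*I_t=0$, so $(J,\alpha)=(I_T,\alpha)+\int_0^T(dI_t,d\alpha)dt$. Use $|I_T|\le e^{KT}H_T|J|\le C\|J\|_1$ and Proposition \ref{key}.
\end{proof}

We shall need a localized version for $\alpha=\nabla s$.

\begin{prop}\label{local}
Let $s$ satisfy \eqref{adm}, and let $0<T\le\min\{T_0,1/\Lambda\}$ and $0<r\le1$. If $J$ is supported in $B(x,r)$, then
\begin{align*}
|(J,\nabla s-Q_T\nabla s)|\le{}&C\diam X\,\|W\|_{L^n(B(x,3r))}\|J\|_1\\
&+C(\sqrt T+\Lambda T)\big(r^{-n-1}\|J\|_1+\|\nabla^*J\|_1\big).
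\end{align*}
\end{prop}
\begin{proof}
Put $\omega:=\|W\|_{L^n(B(x,3r))}\le N_0$. Outside $B(x,2r)$ we have
\begin{align*}
|J_t|\le Ct^{-n/2}e^{-2r^2/(9t)}\|J\|_1\le Cr^{-n}\|J\|_1.
\end{align*}
Hence \eqref{IJ} and Lemma \ref{energy}, summed over dyadic intervals, give
\begin{align}
\begin{split}
\|I_t\|_{L^q(X\setminus B(x,2r))}&\le Cr^{-n}\|J\|_1,\\
\int_0^T\|\nabla I_t\|_{L^q(X\setminus B(x,3r))}dt&\le Cr^{-n-1}\sqrt T\|J\|_1.
\end{split}\label{tail}
\end{align}

Since $Q_T$ is symmetric, we have to estimate $(J-I_T,\nabla s)+(I_T-J_T,\nabla s)$. The first term equals
\begin{align*}
\int_0^T(\Box I_t,\nabla s)dt=\int_0^T\big((\nabla^*I_t,\Delta^Es)+(d^\nabla I_t,F^Es)\big)dt.
\end{align*}
Split the last product over $B(x,3r)$ and its complement. By Proposition \ref{key} and \eqref{tail},
\begin{align*}
|(J-I_T,\nabla s)|\le{}&C\Lambda T\big(\|J\|_1+\|\nabla^*J\|_1\big)\\
&+C\omega\delta\big(\|J\|_1+\sqrt T\|\nabla^*J\|_1\big)+Cr^{-n-1}\sqrt T\|J\|_1.
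\end{align*}
By \eqref{duhamel}, the second term equals $\int_0^T(RI_t,Q_{T-t}\nabla s)dt$. By Lemma \ref{cacc}, \eqref{IJ} and \eqref{tail}, its absolute value is at most
\begin{align*}
C\|J\|_1\int_0^T\Big(\frac{\omega\delta}{\sqrt t}+r^{-n}\Big)\frac{dt}{\sqrt{T-t}}\le C\big(\omega\delta+r^{-n}\sqrt T\big)\|J\|_1.
\end{align*}
It remains to note that $\omega\delta\le\omega\diam X+N_0\sqrt T$.
\end{proof}

\section{Estimates along curves in $P$}\label{sec curve}
Let $P\in\PP$ and $E=P\times_\rho V$. Then $W\le C(1+|F^A|)$, so Section \ref{sec curv} applies. In the next proposition, $C$ and $T_0$ depend only on $n,\kappa,D,N,\dim G$ and an upper bound for $\|\rho_*\|$. For $u\in P$ put
\begin{align*}
\omega(u,r):=\Big(\int_{B(\pi(u),3r)}(1+|F^A|)^nd\mu\Big)^{1/n}.
\end{align*}
We write $L(c)$ for the length of a curve $c$, and integrate functions along $c$ with respect to arc length.

\begin{prop}\label{curve}
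Let $s$ satisfy \eqref{adm}, let $v\in V$ with $|v|\le1$, and put $f:=\langle\hat s,v\rangle$. Let $0<T\le\min\{T_0,1/\Lambda\}$. For every piecewise smooth curve $c$ in $P$ from $u$ to $u'$ with $L(c)<r\le1$,
\begin{align}
\begin{split}
|f(u')-f(u)|\le{}&\int_c\tilde H_T|df|+C\diam X\,\omega(u,r)L(c)\\
&+Cr^{-n}(\sqrt T+\Lambda T).
\end{split}\label{sharp}
\end{align}
Moreover, for all $u,u'\in P$,
\begin{align}
|f(u')-f(u)|\le CT^{-1/2}d_h(u,u')+C(\sqrt T+\Lambda T).\label{rough}
\end{align}
\end{prop}
\begin{proof}
We first approximate $c$ by smooth forms on $X$. Choose vector fields $Z_1,\dots,Z_k$ spanning $TP$ at every point. For small $z\in\R^k$, let $c_z$ be the image of $c$ under the time-one flow of $\sum z_aZ_a$. Let $\eta_\varepsilon$ be a smooth probability density supported in $\{|z|<\varepsilon\}$. The maps $z\mapsto\pi(c_z(t))$ are submersions near $0$, uniformly in $t$. Integration along their fibers shows that for small $\varepsilon$ there is a smooth $J^\varepsilon\in\Omega^1(X,E)$, supported in $B(\pi(u),r)$, such that
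\begin{align*}
(J^\varepsilon,\alpha)=\int_{\R^k}\Big(\int_{c_z}\langle\hat\alpha,v\rangle\Big)\eta_\varepsilon(z)dz\qquad(\alpha\in\Omega^1(X,E)).
\end{align*}
By duality, $\|J^\varepsilon\|_1\le L(c)+o(1)$ as $\varepsilon\to0$. By \eqref{split}, every section $s'$ satisfies
\begin{align*}
\Big|\int_{c_z}\langle\widehat{\nabla s'},v\rangle\Big|\le\big(2+\|\rho_*\|L(c_z)\big)\|s'\|_\infty,
\end{align*}
so $\|\nabla^*J^\varepsilon\|_1\le C$.

Put $\alpha:=Q_T\nabla s$. Apply Proposition \ref{local} to $J^\varepsilon$ and let $\varepsilon\to0$. Since $d'f=\langle\widehat{\nabla s},v\rangle$, we see that $|\int_c(d'f-\langle\hat\alpha,v\rangle)|$ is bounded by the last two terms of \eqref{sharp}. Horizontal and vertical forms are orthogonal, so \eqref{sharp} will follow from
\begin{align}
\big(|\langle\hat\alpha,v\rangle|^2+|d''f|^2\big)^{1/2}\le\tilde H_T|df|+C(\sqrt T+\Lambda T).\label{pointwise}
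\end{align}

By \eqref{casimir}, $\langle e^{-T\chi}\hat\alpha,v\rangle=e^{-T\tilde{\mathcal L}}d'f$. By Lemma \ref{cacc}, $|\hat\alpha-e^{-T\chi}\hat\alpha|\le CT|\hat\alpha|\le C\sqrt T$. Hence \eqref{dom} gives
\begin{align*}
|\langle\hat\alpha,v\rangle|\le\tilde H_T|d'f|+C\sqrt T.
\end{align*}
Next, $\xi_a^\sharp f=-\langle\rho_*(\xi_a)\hat s,v\rangle$, so $|\Delta^h\xi_a^\sharp f|\le C\Lambda$ by \eqref{casimir}. Thus $|\xi_a^\sharp f-\tilde H_T\xi_a^\sharp f|\le C\Lambda T$, and
\begin{align*}
|d''f|\le\tilde H_T|d''f|+C\Lambda T.
\end{align*}
Minkowski's inequality $(\tilde H_T|d'f|)^2+(\tilde H_T|d''f|)^2\le(\tilde H_T|df|)^2$ completes the proof of \eqref{pointwise}.

Finally, $|df|\le|\nabla s|\circ\pi+C$, so $\tilde H_T|df|\le CT^{-1/2}$ by Lemma \ref{cacc}. If $d_h(u,u')<1$, we get \eqref{rough} from \eqref{sharp} with $r=1$ and $c$ a minimizing geodesic. Otherwise \eqref{rough} follows from $|f|\le1$.
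\end{proof}

\begin{cor}\label{eigen}
Let $\Lambda\ge1$, and let $f$ be a linear combination of eigenfunctions of $\Delta^h$ with eigenvalues at most $\Lambda$, with $\|f\|_2\le1$. There are $C,T_2>0$, depending only on $n,\kappa,D,N,G,\sigma,\Lambda$, such that
\begin{align}
|f|\le C,\qquad|f(u)-f(u')|\le C\sqrt{d_h(u,u')}.\label{holder}
\end{align}
Moreover, for $0<T\le T_2$ and $c,r$ as in Proposition \ref{curve},
\begin{align}
|f(u')-f(u)|\le\int_c\tilde H_T|df|+C\diam X\,\omega(u,r)L(c)+Cr^{-n}\sqrt T.\label{sharp2}
\end{align}
\end{cor}
\begin{proof}
With the notation of Lemma \ref{trace}, let $V$ be the span of the $f_j$ with $\lambda_j\le\Lambda$. It carries the orthogonal representation $(\rho(\gamma)v)(u)=v(u\gamma)$. Since $\sum_a\|\xi_a^\sharp v\|_2^2\le\Lambda\|v\|_2^2$, we have $\|\rho_*\|\le\sqrt\Lambda$ and $0\le\chi\le\Lambda$.

The map $\hat s(u):=\sum_{\lambda_j\le\Lambda}f_j(u)f_j\in V$ satisfies $\langle\hat s(u),v\rangle=v(u)$ for all $v\in V$, and so it is equivariant. By Lemma \ref{trace}, $|\hat s|\le M:=(e^\Lambda\Theta(1))^{1/2}$. By \eqref{casimir}, $\widehat{\Delta^Es}(u)$ is the image of $\hat s(u)$ under the endomorphism $\Delta^h|_V-\chi$ of $V$, whose norm is at most $\Lambda$. Hence $s/M$ satisfies \eqref{adm}.

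Apply Proposition \ref{curve} with $v=f$ and put $T_2:=\min\{T_0,1/\Lambda\}$. This gives \eqref{sharp2}. For \eqref{holder}, use $|f|\le M$, and take $T=T_2d_h(u,u')$ in \eqref{rough} when $0<d_h(u,u')\le1$.
\end{proof}

\section{Main result}\label{sec main}
\subsection{Convergence and the Cheeger energy}
We use the convergence of \cite[Section 6]{Hattori}. Let $d_i$ and $\nu_i$ be the Riemannian distance and the normalized measure of $P_i$.

\begin{definition}
Let $(P_\infty,d_\infty)$ be a compact metric space with a continuous isometric right $G$-action and a Borel probability measure $\nu_\infty$. We write $P_i\GmGH P_\infty$ if there are $\varepsilon_i\to0$ and Borel maps $\phi_i\colon P_i\to P_\infty$ with $\varepsilon_i$-dense images such that $\phi_{i*}\nu_i\to\nu_\infty$ weakly and
\begin{align*}
|d_\infty(\phi_i(u),\phi_i(u'))-d_i(u,u')|<\varepsilon_i,\qquad d_\infty(\phi_i(u\gamma),\phi_i(u)\gamma)<\varepsilon_i
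\end{align*}
for all $u,u'\in P_i$ and $\gamma\in G$. Functions $f_i$ on $P_i$ \emph{converge uniformly} to a continuous function $f$ on $P_\infty$ if $\sup|f_i-f\circ\phi_i|\to0$.
\end{definition}

The measure $\nu_\infty$ is $G$-invariant because the $\nu_i$ are. The $L^2$-products of uniformly convergent sequences converge.

\begin{rem}
Every sequence in $\PP$ has a convergent subsequence. Indeed, $\varepsilon$-nets of $X$ and $G$ give a $2\varepsilon$-net of $P$, and the orbit maps $G\to P$ are equicontinuous. So Gromov's precompactness theorem and \cite[Section 6]{Hattori} apply.
\end{rem}

A Borel function $\zeta\colon P_\infty\to[0,\infty]$ is an \emph{upper gradient} of $f$ if $|f(u')-f(u)|\le\int_c\zeta$ for every rectifiable curve $c$ with endpoints $u,u'$. The \emph{Cheeger energy} \cite{Cheeger} of $f\in L^2(P_\infty)$ is
\begin{align*}
\Ch(f):=\inf\liminf_{k\to\infty}\|\zeta_k\|_2^2,
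\end{align*}
where the infimum is over all sequences $f_k\to f$ in $L^2$ and upper gradients $\zeta_k$ of $f_k$. It is lower semicontinuous and $G$-invariant. On Ricci limit spaces it is the form that defines the Laplacian in \cite{CC} and \cite{Hattori}.

For a Lipschitz function $f$ put $\lip f(u):=\lim_{r\to0}{\rm Lip}(f|_{B(u,r)})$. This function is bounded and upper semicontinuous. We need two results about it.

\begin{thm}[{\cite[Sections 7 and 8]{AGS}}]\label{AGS}
On a compact metric space with a finite Borel measure, let $f\in L^2$ with $\Ch(f)<\infty$. Then there are Lipschitz functions $f_k\to f$ in $L^2$ with $\|\lip f_k\|_2^2\to\Ch(f)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{DGP}}]\label{DGP}
A real Lipschitz function $f$ on a subset of a metric space has a Lipschitz extension $\tilde f$ to the whole space such that $\lip\tilde f=\lip f$ at every point of the subset.
\end{thm}

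\subsection{Convergence of eigenfunctions}
Let $P_i\GmGH P_\infty$ be as in Theorem \ref{main1}. The asserted limits depend only on $P_\infty$, so we may pass to subsequences freely. As in \cite{GMS} and \cite{CMT}, we identify the limit of the energies by proving two inequalities.

Let $\{f_{i,j}\}_j$ be an orthonormal basis of $L^2(P_i)$ consisting of eigenfunctions of the Laplacian $\Delta_i$ of $P_i$, with eigenvalues $\lambda_{i,1}\le\lambda_{i,2}\le\cdots$. We may assume that $\lambda_{i,j}\to\lambda_{\infty,j}\in[0,\infty]$ for each $j$. By Lemma \ref{trace}, $je^{-\lambda_{i,j}}\le\Theta(1)$, so $\lambda_{\infty,j}\to\infty$ as $j\to\infty$.

By \eqref{holder} and the Arzel\`a-Ascoli argument, we may also assume that $f_{i,j}$ converges uniformly to a continuous function $f_{\infty,j}$ whenever $\lambda_{\infty,j}<\infty$. These limits are orthonormal. Sums involving $f_{\infty,j}$ will run over such $j$ only. Define
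\begin{align*}
\mathcal E(f):=\sum_j\lambda_{\infty,j}(f,f_{\infty,j})^2\qquad(f\in L^2(P_\infty)).
\end{align*}
Call $\Lambda\ge1$ \emph{regular} if it is different from all $\lambda_{\infty,j}$. In that case, for large $i$, we have $\lambda_{i,j}\le\Lambda$ exactly when $\lambda_{\infty,j}\le\Lambda$.

\begin{prop}\label{first}
The $f_{\infty,j}$ form an orthonormal basis of $L^2(P_\infty)$, and $\mathcal E\le\Ch$.
\end{prop}
\begin{proof}
For $u\in P_i$ and $y\in P_\infty$ put
\begin{align*}
d(u,y):=\inf_{u'\in P_i}\big(d_i(u,u')+\varepsilon_i+d_\infty(\phi_i(u'),y)\big).
\end{align*}
This extends $d_i$ and $d_\infty$ to a metric on $P_i\sqcup P_\infty$. Glue these spaces along $P_\infty$. In the resulting space, $d(u,\phi_i(u))\le\varepsilon_i$ and $\nu_i\to\nu_\infty$ weakly.

Let $f$ be Lipschitz on $P_\infty$, let $\tilde f$ be its extension from Theorem \ref{DGP}, and put $f_i:=\tilde f|_{P_i}$. Then $f_i\to f$ uniformly. By upper semicontinuity,
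\begin{align*}
\limsup_i\|df_i\|_2^2\le\limsup_i\int(\lip\tilde f)^2d\nu_i\le\|\lip f\|_2^2.
\end{align*}
For regular $\Lambda$ we have
\begin{align*}
\sum_{\lambda_{i,j}\le\Lambda}\lambda_{i,j}(f_i,f_{i,j})^2+\Lambda\Big(\|f_i\|_2^2-\sum_{\lambda_{i,j}\le\Lambda}(f_i,f_{i,j})^2\Big)\le\|df_i\|_2^2.
\end{align*}
Let $i\to\infty$ and then $\Lambda\to\infty$. We obtain $\|f\|_2^2=\sum_j(f,f_{\infty,j})^2$ and $\mathcal E(f)\le\|\lip f\|_2^2$. Lipschitz functions are dense in $L^2$, which proves the first claim. The second follows from Theorem \ref{AGS} and the lower semicontinuity of $\mathcal E$.
\end{proof}

\begin{prop}\label{second}
$\Ch\le\mathcal E$.
\end{prop}
\begin{proof}
By Proposition \ref{first} and the lower semicontinuity of $\Ch$, it is enough to treat a finite sum $f=\sum a_jf_{\infty,j}$ with $\|f\|_2=1$. Put $f_i:=\sum a_jf_{i,j}$. Then $f_i\to f$ uniformly and $\|df_i\|_2^2\to\mathcal E(f)$. Corollary \ref{eigen} applies to the $f_i$ with a fixed $\Lambda$.

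\emph{Step 1: the limit of the gradients.} Passing to a subsequence, assume that $(|df_i|,f_{i,j})\to c_j$ for every $j$. Put
\begin{align*}
\zeta:=\sum_jc_jf_{\infty,j},\qquad\zeta_T:=\sum_je^{-T\lambda_{\infty,j}}c_jf_{\infty,j}\quad(0<T\le1).
\end{align*}
Then $\|\zeta\|_2^2\le\mathcal E(f)$, and $\zeta_T\to\zeta$ in $L^2$ as $T\to0$. By Lemma \ref{trace} and the Cauchy-Schwarz inequality, for every $\Lambda'$,
\begin{align*}
\sum_{\lambda_{i,j}>\Lambda'}e^{-T\lambda_{i,j}}\big|(|df_i|,f_{i,j})f_{i,j}\big|\le\|df_i\|_2\big(e^{-T\Lambda'}\Theta(T)\big)^{1/2}.
\end{align*}
The corresponding bound for the series $\zeta_T$ follows by passing to the limit. Hence $\zeta_T$ is continuous, and $\tilde H_T|df_i|\to\zeta_T$ uniformly. In particular $\zeta_T\ge0$.

Choose $t_k\to0$ with $\sum_k\|\zeta_{t_k}-\zeta\|_2<\infty$, and put $\zeta^{(l)}:=\sup_{k\ge l}\zeta_{t_k}$. These functions are Borel, and $\zeta^{(l)}\to\zeta$ in $L^2$.

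\emph{Step 2: the limit of the curvatures.} We may assume that $\diam X_i\to D_\infty$. By \eqref{new}, we may also assume that the push-forwards of $(1+|F^{A_i}|)^n\nu_i$ under $\phi_i$ converge weakly to a finite measure $\mathfrak m$ on $P_\infty$.

Let $\bar d(u,u'):=\min_\gamma d_\infty(u\gamma,u')$. For $u,u'\in P_i$, the number $\bar d(\phi_i(u),\phi_i(u'))$ differs by at most $2\varepsilon_i$ from the distance in $X_i$ between the projections of $u$ and $u'$. Define
\begin{align*}
\omega_r(u):=D_\infty\,\mathfrak m\big(\{\bar d(u,\cdot)\le4r\}\big)^{1/n}.
\end{align*}
This function is bounded and upper semicontinuous. We claim that $\|\omega_r\|_2\to0$ as $r\to0$.

This is clear if $D_\infty=0$, so let $D_\infty>0$. Then $\omega_r(u)$ decreases to $D_\infty\mathfrak m(uG)^{1/n}$, which vanishes outside countably many orbits. It suffices to show that every orbit is $\nu_\infty$-null. For large $i$, $x\in X_i$ and $r\le D_\infty/8$, there is $y\in X_i$ at distance $2r$ from $x$. By \eqref{BG},
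\begin{align*}
\mu_i(B(x,3r))\ge\mu_i(B(x,r))+\mu_i(B(y,r))\ge(1+C^{-1})\mu_i(B(x,r)).
\end{align*}
By iteration, $\mu_i(B(x,r))\to0$ as $r\to0$, uniformly in $x$ and in large $i$. Since
\begin{align*}
\nu_\infty\big(\{\bar d(u,\cdot)<r\}\big)\le\liminf_i\sup_{x\in X_i}\mu_i(B(x,2r)),
\end{align*}
the claim follows.

\emph{Step 3: an upper gradient of $f$.} Let $c$ be a curve in $P_\infty$ from $u$ to $u'$ with $L(c)<r\le1$. Divide $c$ at points $u=u^0,u^1,\dots,u^k=u'$, and choose $u_i^a\in P_i$ with $\phi_i(u_i^a)\to u^a$. Join consecutive $u_i^a$ by minimizing geodesics. For large $i$ the resulting curve has length less than $r$, so \eqref{sharp2} applies to it. By Step 2,
\begin{align*}
\limsup_i\ \diam X_i\cdot\omega(u_i^0,r)\le D_\infty\mathfrak m\big(\{\bar d(u,\cdot)\le3r\}\big)^{1/n}\le\inf_c\omega_r.
\end{align*}
Put $l_a:=d_\infty(u^a,u^{a+1})$. Letting $i\to\infty$ in \eqref{sharp2}, we obtain
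\begin{align*}
|f(u')-f(u)|\le\sum_al_a\max_{d_\infty(u^a,\cdot)\le l_a}\zeta_T+C\int_c\omega_r+Cr^{-n}\sqrt T.
\end{align*}
As the subdivision is refined, the sum tends to $\int_c\zeta_T$, because $\zeta_T$ is uniformly continuous. Now let $T\to0$ along the sequence of Step 1. For every $l$ we get
\begin{align*}
|f(u')-f(u)|\le\int_c\big(\zeta^{(l)}+C\omega_r\big).
\end{align*}
By subdivision, this holds for all rectifiable curves. Hence $\Ch(f)^{1/2}\le\|\zeta^{(l)}\|_2+C\|\omega_r\|_2$, where $C$ is independent of $l$ and $r$. Letting $l\to\infty$ and $r\to0$ gives $\Ch(f)\le\|\zeta\|_2^2\le\mathcal E(f)$.
\end{proof}

\subsection{$G$-invariant subspaces}
\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{first} and \ref{second}, $\Ch=\mathcal E$. So $\Ch$ is a densely defined closed quadratic form. Its generator $\Delta_\infty$ has the orthonormal eigenbasis $\{f_{\infty,j}\}$ and discrete spectrum $\{\lambda_{\infty,j}\}$, and it commutes with $G$.

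Fix a regular $\Lambda$, and let $k$ be the number of indices $j$ with $\lambda_{\infty,j}\le\Lambda$. For large $i$ and for $i=\infty$, the span $U_i$ of $f_{i,1},\dots,f_{i,k}$ is a sum of eigenspaces, so it is $G$-invariant. Identify it with $\R^k$ by this basis. The matrix entries of $\gamma\in G$ satisfy
\begin{align*}
\int f_{i,j}(u\gamma)f_{i,j'}(u)\,d\nu_i\to\int f_{\infty,j}(u\gamma)f_{\infty,j'}(u)\,d\nu_\infty,
\end{align*}
by uniform convergence and the almost equivariance of $\phi_i$. Averaging over $G$, we see that the orthogonal projections $\Pi_i$ of $\R^k\otimes V$ onto $(U_i\otimes V)^G$ converge to $\Pi_\infty$.

The symmetric matrices $\Delta_i-\chi$ on $\R^k\otimes V$ commute with $\Pi_i$ and converge to $\Delta_\infty-\chi$. Hence the images of the $\Pi_i$ have the same dimension for large $i$, and the eigenvalues of $\Delta_i-\chi$ on them converge with multiplicities. Unit eigenvectors have convergent subsequences in $\R^k\otimes V$, and the corresponding maps $P_i\to V$ converge uniformly.

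On the orthogonal complement of $U_i\otimes V$ we have $\Delta_i-\chi\ge\Lambda-\|\chi\|$. By \eqref{casimir}, the restriction of $\Delta_i-\chi$ to $(L^2(P_i)\otimes V)^G$ is the connection Laplacian. Since $\Lambda$ can be taken arbitrarily large, the theorem follows.
\end{proof}

\section{Applications to bounds for the eigenvalues}\label{sec bounds}
Here we prove Theorem \ref{main2}. Put $k:=\dim V$. Constants may depend on the data listed in that theorem. For $\varphi\colon P\to V$, the average
\begin{align*}
\bar\varphi(u):=\int_G\rho(\gamma)\varphi(u\gamma)\,d\gamma
\end{align*}
over the Haar probability measure is equivariant. Averaging fixes equivariant maps, and increases neither the supremum norm nor the Lipschitz constant.

Because $G$ acts isometrically, the supremum in the definition of $\beta(x)$ is the Lipschitz constant of the map $u\gamma\mapsto\rho(\gamma)^{-1}v$ on $(\pi^{-1}(x),d_h)$. This shows that $\beta(x)$ does not depend on $u$, and that every Lipschitz section $s$ satisfies
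\begin{align}
\beta(x)|s(x)|\le{\rm Lip}(\hat s).\label{beta}
\end{align}

\begin{lem}\label{large}
For every $\epsilon>0$ there is $C_\epsilon$ with the following property. If $s$ satisfies \eqref{adm} and $|s(x)|\ge\epsilon$, then $\beta(x)\le C_\epsilon\sqrt\Lambda$.
\end{lem}
\begin{proof}
Take $T=\theta/\Lambda$ in \eqref{rough}, with $\theta\le T_0$ small depending on $\epsilon$. Each of the $k$ components $f$ of $\hat s$ then satisfies
\begin{align*}
|f(u)-f(u')|\le Ld_h(u,u')+\frac\epsilon{2\sqrt k},\qquad L:=C\sqrt{\Lambda/\theta}.
\end{align*}
The function $u\mapsto\inf_{u'}(f(u')+Ld_h(u,u'))$ is $L$-Lipschitz and differs from $f$ by at most $\epsilon/(2\sqrt k)$. These $k$ functions form a map $\varphi\colon P\to V$. Its average satisfies ${\rm Lip}(\bar\varphi)\le\sqrt kL$ and $|\bar\varphi-\hat s|\le\epsilon/2$. By \eqref{beta}, $\beta(x)\le2\sqrt kL/\epsilon$.
\end{proof}

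\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Upper bound.} Let $x_1,\dots,x_j\in\{\beta\le b\}$ have mutual distances at least $1/b$. On $\pi^{-1}(x_a)$ there is a $2b$-Lipschitz equivariant map to the unit sphere of $V$. Extend its components to $2b$-Lipschitz functions on $P$ and average. This gives a Lipschitz section $s_a$ with $|s_a(x_a)|=1$ and $|\nabla s_a|\le L:=2\sqrt k\,b$ almost everywhere.

Put $r:=1/(2L)$. Then $\frac12\le|s_a|\le\frac32$ on $B(x_a,r)$. The sections $(1-d(x_a,\cdot)/r)_+s_a$ have disjoint supports, and their Rayleigh quotients are at most
\begin{align*}
CL^2\frac{\mu(B(x_a,r))}{\mu(B(x_a,r/2))}\le Cb^2.
\end{align*}
By the min-max principle, $\lambda_j^\rho(P)\le Cb^2$.

\emph{Lower bound.} Put $t:=(1+\lambda_j^\rho(P))^{-1}$ and
\begin{align*}
\mathcal M:=\frac1t\int_t^{2t}e^{-\tau\Delta^E}d\tau.
\end{align*}
By \eqref{dom}, the kernel of $\mathcal M$ satisfies $\|M(x,y)\|\le\frac1t\int_t^{2t}p_\tau(x,y)d\tau$ in operator norm. Let $\epsilon_0:=e^{-4}/2$ and
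\begin{align*}
\Omega:=\Big\{x\in X;\ \int\|M(x,y)\|\,d\mu(y)>\epsilon_0\Big\}.
\end{align*}

Let $x\in\Omega$. Some vector $v$ in an orthonormal basis of $E_x$ satisfies $\int|M(x,y)^*v|\,d\mu(y)>\epsilon_0/k$. By duality there is a smooth section $s'$ with $\|s'\|_\infty\le1$ and $|\mathcal Ms'(x)|>\epsilon_0/k$. Since $\Delta^E\mathcal M=(e^{-t\Delta^E}-e^{-2t\Delta^E})/t$, the section $\mathcal Ms'$ satisfies \eqref{adm} with $\Lambda=2/t$. Lemma \ref{large} therefore gives
\begin{align}
\beta\le Ct^{-1/2}\quad\text{on }\Omega.\label{onOmega}
\end{align}

By Schur's test, $\|1_{X\setminus\Omega}\mathcal M\|_{L^2\to L^2}^2\le\epsilon_0$. The first $j$ orthonormal eigensections $s_a$ have eigenvalues at most $1/t$, so $\|\mathcal Ms_a\|_2^2\ge e^{-4}=2\epsilon_0$. Hence $\|1_\Omega\mathcal Ms_a\|_2^2\ge\epsilon_0$. Summing over $a$ and comparing with the Hilbert-Schmidt norm, we get from \eqref{gauss}
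\begin{align*}
j\epsilon_0\le k\int_\Omega\int_X\|M(x,y)\|^2d\mu(y)d\mu(x)\le C\int_\Omega\frac{d\mu(x)}{\mu(B(x,\sqrt t))}.
\end{align*}
Take a maximal subset of $\Omega$ with mutual distances at least $\sqrt t$, and let $l$ be its cardinality. The balls of radius $\sqrt t$ about its points cover $\Omega$, so the last integral is at most $Cl$ by \eqref{BG}. Thus $l\ge\lceil j/m\rceil$ for a suitable constant $m$. Together with \eqref{onOmega}, this gives
\begin{align*}
b^\rho_{\lceil j/m\rceil}(P)^2\le C/t=C(1+\lambda_j^\rho(P)),
\end{align*}
which is the lower bound.
\end{proof}

\section{Sharpness of the exponent}\label{sec example}
\begin{proof}[Proof of Theorem \ref{main3}]
Write $G=\R/2\pi\Z$, with coordinate $\theta$, and $V=\C$. Fix a circle $c$ in the open unit ball of $\R^n$, and a smooth $1$-form $\alpha=\sum\alpha_kdx^k$ compactly supported in that ball with $\int_c\alpha=1$. Put $r_i:=e^{-i}$ and
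\begin{align*}
a_i:=i\sum_{z\in i^{-1}\Z^n}\ \sum_k\alpha_k\Big(\frac{x-z}{r_i}\Big)dx^k.
\end{align*}
This form descends to $X=\R^n/\Z^n$, where it is supported in $i^n$ disjoint balls of radius $r_i$. On $P_i:=X\times G$ take the connection
\begin{align*}
A_i:=d\theta+a_i+\tau_i\,dx^1,
\end{align*}
where $\tau_i=0$ for even $i$ and $\tau_i=1$ for odd $i$. Then
\begin{align*}
\|F^{A_i}\|_p^p\le Ci^{n+p}r_i^{n-p}\to0\quad(p<n),\qquad\|a_i\|_{2n}^{2n}\le Ci^{3n}r_i^n\to0.
\end{align*}

The loop $z+r_ic$ has length $r_iL(c)$, and its holonomy is a rotation through the angle $ir_i$. Going around it at most $2\pi/(ir_i)$ times, we see that a fiber over a point of this loop has diameter at most $2\pi L(c)/i+ir_i$ for $d_h$. Every point of $X$ is within $C/i$ of such a loop, so every fiber has diameter at most $C/i$. The projections therefore realize the convergence $P_i\GmGH X$, with the trivial action on $X$. Taking $\rho(\gamma)=-1$ in the definition of $\beta$ gives $\beta\ge i/C$, so $b_1^\rho(P_i)\to\infty$.

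Finally, the covariant derivative is $\nabla=\nabla^0+\sqrt{-1}a_i$, where $\nabla^0=d+\sqrt{-1}\tau_idx^1$. The first eigenvalue of $(\nabla^0)^*\nabla^0$ is $\tau_i^2=\tau_i$. By H\"older's inequality and \eqref{sob} applied to $|s|^2$,
\begin{align*}
\|a_is\|_2^2\le\|a_i\|_{2n}^2\big\||s|^2\big\|_q\le C\|a_i\|_{2n}^2\big(\|\nabla^0s\|_2^2+\|s\|_2^2\big).
\end{align*}
Hence $\big|\|\nabla s\|_2-\|\nabla^0s\|_2\big|\le o(1)(\|\nabla^0s\|_2+\|s\|_2)$ uniformly in $s$, and so $\lambda_1^\rho(P_i)-\tau_i\to0$.
\end{proof}

\end{document}
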